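\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\GeV}{\;\mathrm{GeV}}
\newcommand{\msbar}{\overline{\mathrm{MS}}}

\begin{document}
\begin{titlepage}
\begin{center}
\vspace*{2cm}
{\Large\bf Four- and five-loop top-quark corrections to single
Higgs boson production in \boldmath{$e^+e^-$} annihilation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2.5cm}
\begin{abstract}
The fermion-loop correction to the $WW$ fusion process
$e^+e^-\to\bar\nu\nu h^0$ is led by a term of order $G_Fm_t^2$, whose QCD
corrections have been known to three loops since 1995. We extend the
corresponding $WWh^0$ and $ZZh^0$ vertex corrections by two orders, to
${\cal O}(\alpha_s^4G_Fm_t^2)$. This gives the complete five-loop heavy-top
correction to the fusion cross section normalized either to the leptonic
Higgs width or to Higgsstrahlung. The absolute cross section is obtained at
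four loops up to one constant, which belongs to the singlet part of the Higgs
wave function and is common to all Higgs boson rates. The other four-loop
singlet graphs are calculated in closed form.
\end{abstract}
\end{titlepage}

\baselineskip=17pt

Since the discovery of the Higgs boson, the measurement of its couplings has
become a main task of present and future colliders. In $e^+e^-$ collisions a
single Higgs boson is produced chiefly by two mechanisms. Higgsstrahlung,
$e^+e^-\to Zh^0$, prevails near threshold. The cross section of $WW$ fusion,
$e^+e^-\to\bar\nu_e\nu_eh^0$, grows with the energy and takes over at about
$500\GeV$ \cite{fusion}. Here $h^0$ is the Higgs boson of the Standard Model
(SM), or the SM-like Higgs boson of its minimal supersymmetric extension
(MSSM). At the LHC the same two vertices govern vector-boson fusion and the
decays $h^0\to WW^*,ZZ^*$.

The one-loop fermion and sfermion corrections to $WW$ fusion were calculated
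by Eberl, Majerotto and Spanos \cite{EMS}. They found that the fermion loops
give most of the effect, and they proposed to describe it by an
energy-independent factor. Using the Fermi constant $G_F$ as input, Hahn,
Heinemeyer and Weiglein \cite{HHW} found a much smaller third-family
correction, $-1.8\%$ at high energy instead of about $-10\%$. The full
one-loop correction in the SM is given in Ref.~\cite{full}, and the
momentum-dependent ${\cal O}(\alpha\alpha_s)$ vertex in Ref.~\cite{Ma}.

The part of the fermion loops that is enhanced by $m_t^2$ is indeed a constant
factor. Its ${\cal O}(\alpha_s)$ correction was found in Ref.~\cite{KSp} and
its two-loop electroweak correction in Ref.~\cite{DGK}. Kniehl and Steinhauser
\cite{KS,KS2} obtained the three-loop term of order $\alpha_s^2G_Fm_t^2$. To
our knowledge this is still the highest order known for these vertices,
although the gauge-boson observables have since reached four loops
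\cite{rhoS,rho4,MM26}.

In this paper we derive the vertex corrections of orders $\alpha_s^3G_Fm_t^2$
and $\alpha_s^4G_Fm_t^2$. We combine the low-energy theorem \cite{LET,KSp} with
the renormalization group, which gives a Higgs vertex to one loop more than
the two-point function it comes from. This idea was used for the $ggh^0$
coupling in Ref.~\cite{CKS}. The multi-loop constants of the two-point
functions are taken from the literature, except for the four-loop singlet part
of the Higgs wave function. Of this part we calculate the graphs with three
quark loops. We have not been able to calculate those with two quark loops.
They leave one unknown number in the absolute cross section, but they do not
enter the five-loop results.

We consider the graphs made of quarks and gluons, with all electroweak fields
external, and keep the term proportional to $m_t^2$ for $m_t\to\infty$ at fixed
external momenta. The other five quarks are massless. In the unitary gauge the
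Higgs field $\phi$ enters these graphs only through $m_t=h_t\phi/\sqrt2$. The
large-mass expansion replaces the subgraphs that contain the top quark by local
operators. Operators with gluons or light quarks have dimension four or more,
so their coefficients contain no positive power of $m_t$. The same is true of
bosonic operators with more than two covariant derivatives. The Higgs potential
only fixes the vacuum value of $\phi$ and the Higgs mass. The $m_t^2$ terms are
therefore all contained in
\begin{equation}
{\cal L}=\tfrac12 Z_h(\partial\phi)^2+\frac{g^2}{4}Z_W\phi^2\,W^+_\mu W^{-\mu}
+\frac{g^2+g'^2}{8}Z_Z\phi^2\,Z_\mu Z^\mu-\frac{h_\ell}{\sqrt2}\,\phi\,\bar\ell\ell ,
\label{L}
\end{equation}
where $\ell$ is a charged lepton. For $X=h,W,Z$ we write
\begin{equation}
Z_X=1+3x_t\,z_X(a,l),\qquad
x_t=\frac{h_t^2}{32\pi^2}=\frac{G_Fm_t^2}{8\sqrt2\,\pi^2},\qquad
l=\ln\frac{\mu^2}{m_t^2}.
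\end{equation}
The mass $m_t$ and the coupling $a=\alpha_s/\pi$ are six-flavour $\msbar$
quantities at the scale $\mu$, and the $z_X$ are $\msbar$ renormalized. We work
to first order in $x_t$.

Equation (\ref{L}) gives $m_W^2=g^2Z_W\phi^2/4$ and
$v^2\equiv(\sqrt2G_F)^{-1}=Z_W\phi^2$. The couplings of the normalized Higgs
field follow by applying $Z_h^{-1/2}\partial/\partial\phi$ to the masses:
\begin{equation}
g^{h^0}_{VV}=\frac{2m_V^2}{v}\,(1+\delta_u+\delta_V),\qquad
g^{h^0}_{\ell\ell}=\frac{m_\ell}{v}\,(1+\delta_u),\qquad V=W,Z .
\end{equation}
At fixed $\mu$, $h_t$ and $a$, the $Z_X$ depend on $\phi$ only through $l$.
Hence
\begin{equation}
\delta_u=\tfrac32\,x_t\,(z_W-z_h),\qquad
\delta_V=\frac{\partial\ln Z_V}{\partial\ln\phi^2}=-3x_t\,\partial_l z_V .
\label{delta}
\end{equation}
These are the universal and non-universal terms of Refs.~\cite{KS,KS2}. We call
$\delta_V$ the vertex correction. It includes the graphs in which the Higgs
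boson and the gauge bosons are attached to different quark loops.

Once $G_F$ and $m_W$ are used as input, neither the $W$ propagators nor the
$We\nu$ vertices receive a further $m_t^2$ correction. The fusion cross section
is then
\begin{equation}
\sigma_{WW}=\sigma_{WW}^0\,[\,1+2(\delta_u+\delta_W)\,].
\label{sigma}
\end{equation}
In Higgsstrahlung the $Ze^+e^-$ couplings are also shifted. The shift is
independent of the momenta, and the couplings appear in the same combination
as in the width $\Gamma(Z\to e^+e^-)$. We therefore have two observables that
depend on the vertex corrections alone,
\begin{align}
{\cal R}_1&\equiv\frac{\sigma_{WW}}{\Gamma(h^0\to\ell^+\ell^-)}
={\cal R}_1^0\,[\,1+2\delta_W\,],\label{R1}\\
{\cal R}_2&\equiv\frac{\sigma_{WW}\,\Gamma(Z\to e^+e^-)}{\sigma(e^+e^-\to Zh^0)}
={\cal R}_2^0\,[\,1+2(\delta_W-\delta_Z)\,].\label{R2}
\end{align}
The superscript $0$ denotes the tree-level expression in terms of $G_F$ and the
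physical masses.

We next determine $\partial_lz_V$. By gauge invariance the three $Z_X$ are
renormalized by one and the same counterterm, that of the kinetic term of the
Higgs doublet. Thus $d(x_tz_X)/d\ln\mu^2=x_t\,\Gamma(a)$, with $\Gamma$
independent of $X$. Let $d\ln m_t/d\ln\mu^2=-\gamma(a)$ and
$da/d\ln\mu^2=-\beta(a)$. Since $dl/d\ln\mu^2=1+2\gamma$, we obtain
\begin{equation}
\partial_lz_X=\frac{\Gamma+{\cal D}z_X}{1+2\gamma},\qquad
{\cal D}=2\gamma+\beta\,\frac{\partial}{\partial a}.
\label{master}
\end{equation}
The operator ${\cal D}$ raises the order in $a$. The five-loop vertex therefore
requires $\Gamma$ at five loops, but $z_V$ only at four loops. For six flavours
\cite{gamma},
\begin{align}
\gamma&=a+\tfrac{27}{8}a^2+4.8386738\,a^3-4.5081694\,a^4,\nonumber\\
\beta&=\tfrac74a^2+\tfrac{13}{8}a^3-\tfrac{65}{128}a^4 ,
\end{align}
so that for any series $f=\sum f_na^n$
\begin{align}
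{\cal D}f={}&2f_0\,a+(6.75f_0+3.75f_1)\,a^2
+(9.677348f_0+8.375f_1+5.5f_2)\,a^3\nonumber\\
&+(-9.016339f_0+9.169535f_1+10f_2+7.25f_3)\,a^4+\dots
\label{Dop}
\end{align}

The $\msbar$ counterterms do not depend on masses, so $\Gamma$ is also the
subtractive anomalous dimension of the massless scalar correlator
(cf.\ Ref.~\cite{CZ}). Write that correlator as $3q^2P/(16\pi^2)$. Its Adler
function is $\tilde D=\frac12\,\partial P/\partial\ln\mu^2$ at fixed $a$, and
its evolution equation reads $2\tilde D=\Gamma+{\cal D}P$. At $\mu^2=-q^2$ and
for six flavours, the five-loop result of Ref.~\cite{BCK} and Eq.~(22) of
Ref.~\cite{CM} are
\begin{align}
\tilde D&=1+\tfrac{17}{3}a+40.125062\,a^2+299.707623\,a^3+2619.24164\,a^4,\nonumber\\
P&=4+12.216878\,a+82.823516\,a^2+598.730263\,a^3 .
\end{align}
They give the first row of Table~\ref{tab1}.

From now on we set $\mu=m_t$. Through three loops, $z_h$ is the finite part of
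the curly bracket in Eq.~(2) of Ref.~\cite{KS}. Equation (5) of that paper reads
\begin{equation}
\delta_u=\tfrac72X_t\,[\,1-1.797105\,\bar a-16.200847\,\bar a^2\,],
\end{equation}
where $X_t$ is $x_t$ evaluated with the pole mass $M_t$ and
$\bar a=\alpha_s(M_t)/\pi$. We convert between the schemes with \cite{mass}
\begin{equation}
\frac{M_t}{m_t}=1+\tfrac43a+8.236562\,a^2+73.6366\,a^3,\qquad
a=\bar a+\tfrac{14}{3}\bar a^3 .
\label{pole}
\end{equation}
Equation (\ref{delta}) then fixes $z_W$ through three loops. For $z_Z$ we use
$\Delta\rho=3x_t(z_W-z_Z)$, which is known to four loops
\cite{rho3,rhoS,rho4,MM}:
\begin{equation}
z_W-z_Z=1-0.193245\,a-3.96956\,a^2+(1.60667-3.2866)\,a^3 .
\label{rho}
\end{equation}
The two four-loop numbers are the non-singlet and the singlet part. In a singlet
graph the two external bosons are attached to different quark loops, and $z_W$
has no such graphs.

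The non-singlet part of $z_h$ is the moment $\bar C_0^s$ of the massive scalar
correlator. By the axial Ward identity, the non-singlet part of $z_Z$ is the
pseudoscalar moment $\bar C_0^p$. For one heavy and five light flavours, their
four-loop coefficients are $11.72464$ and $2.22221$, from Eqs.~(55) and (57) of
Ref.~\cite{Sturm}. Denoting the singlet part of $z_h$ by $S=S_2a^2+S_3a^3$, we
find the four-loop coefficients
\begin{equation}
z_{W,3}=2.22221+1.60667=3.82888,\qquad z_{h,3}=11.72464+S_3 .
\end{equation}
Table~\ref{tab1} collects these inputs and the result of inserting them into
Eq.~(\ref{master}).

\begin{table}[t]
\centering
\begin{tabular}{c|ccccc}
 & $a^0$ & $a^1$ & $a^2$ & $a^3$ & $a^4$\\ \hline
$\Gamma$ & $2$ & $10/3$ & $7.436832$ & $2.86016$ & $-6.5040$\\
$z_W$ & $1$ & $-0.026579$ & $1.06916$ & $3.82888$ & \\
$z_Z$ & $0$ & $1/6$ & $5.03872$ & $5.5088$ & \\
$z_h$ & $-4/3$ & $-37/18$ & $7.46769$ & $11.72464+S_3$ & \\ \hline
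$\Gamma+{\cal D}z_W$ & $2$ & $16/3$ & $14.087162$ & $18.19531$ & $22.687$\\
$\Gamma+{\cal D}z_Z$ & $2$ & $10/3$ & $8.061832$ & $31.96896$ & $85.350$\\
$\partial_lz_W$ & $2$ & $4/3$ & $-2.079505$ & $-6.0004$ & $53.854$\\
$\partial_lz_Z$ & $2$ & $-2/3$ & $-4.104835$ & $25.3239$ & $86.894$
\end{tabular}
\caption{Expansion coefficients at $\mu=m_t$. The coefficient of $a^n$ belongs
to $n+1$ loops. The last four rows follow from Eqs.~(\ref{master}) and
(\ref{Dop}).}
\label{tab1}
\end{table}

The inputs can be checked against the massive correlators. The simple pole of
the massive self-energy at order $a^n$ must be $\Gamma_n/(n+1)$. This holds for
$n\le2$ in Eq.~(2) of Ref.~\cite{KS}. For $n=3$, the heavy-light correlator in
Eqs.~(B.17) and (B.18) of Ref.~\cite{MM} has the finite part $3.83$ and the
simple pole $0.71$. These agree with $z_{W,3}$ and $\Gamma_3/4$ within the
rounding of that paper.

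For the absolute cross section we also need $S_3$, to which we now turn. We use
Euclidean momenta and put $m_t=1$, with $C_F=4/3$, $T=1/2$ and $n_l=5$.
Consider the top triangle with one insertion of $m_t\bar tt$ and two off-shell
gluons of incoming momenta $k_1,k_2$, and let $q=k_1+k_2$. It is finite and
transverse. Contracted with vectors $\varepsilon_i\perp k_i$, it equals
$-2aT\delta^{ab}[A\,\varepsilon_1\!\cdot\!\varepsilon_2
+B\,(\varepsilon_1\!\cdot\!k_2)(\varepsilon_2\!\cdot\!k_1)]$, where Feynman
parametrization gives
\begin{gather}
A=\int_0^1\!d\xi\,\ln[1+\xi(1-\xi)q^2]
-\int\!dx\,dy\Big(2\ln\Delta+\frac{k_1\!\cdot\!k_2}{\Delta}\Big),\nonumber\\
B=\int\!dx\,dy\,\frac{1-4xy}{\Delta},\qquad
\Delta=1+xz\,k_1^2+yz\,k_2^2+xy\,q^2 .
\end{gather}
Here $z=1-x-y$ and $x,y,z\ge0$. At $q=0$ the triangle reduces to the derivative
of the gluon polarization with respect to $\ln m_t$, and at $k_i^2=0$ to the
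usual $ggh^0$ form factor. With $G=k_1^2k_2^2-(k_1\!\cdot\!k_2)^2$, the square
of the bracket summed over polarizations is
\begin{equation}
U=3A^2-\frac{G}{k_1^2k_2^2}\,\big(A^2+2AB\,k_1\!\cdot\!k_2\big)+{\cal O}(G^2).
\end{equation}
We join two triangles by gluon propagators $f(k_i^2)=d(k_i^2)/k_i^2$, where $d$
allows for a self-energy insertion. Including the symmetry factor $1/2$ and the
colour sum, their contribution to $S$ is
\begin{equation}
-2C_FTa^2\int_0^\infty\! t\,dt\;\frac{\partial}{\partial q^2}
\big\langle U\,f(k_1^2)f(k_2^2)\big\rangle\Big|_{q^2=0}.
\label{Sdef}
\end{equation}
We have put $k_{1,2}=q/2\pm k$ and $t=k^2$, and the brackets denote the average
over the direction of $k$. This integral converges at both ends. It can
therefore be taken in four dimensions once the gluon self-energy has been
renormalized.

To expand in $q$, define
\begin{equation}
u=z(1-z),\quad \Delta_0=1+ut,\quad J_n=\int_0^1\frac{dz}{\Delta_0^{\,n}},\quad
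R=1-J_1,\quad \theta=t\frac{d}{dt}.
\end{equation}
We integrate over $x-y$, average over directions and symmetrize under
$z\to1-z$. To order $q^2$ this replaces $\int dx\,dy$ by $\frac12\int dz$,
$\Delta-\Delta_0$ by $q^2(\frac16-\frac u4)$, and $(\Delta-\Delta_0)^2$ by
$q^2u^2t/12$. The result is $A=2R+q^2A_1$ and $B=J_1/6+R/t+{\cal O}(q^2)$, with
\begin{equation}
A_1=\frac16-\int_0^1\!dz\left[\Big(\frac16-\frac u4\Big)
\Big(\frac1{\Delta_0}+\frac{t}{2\Delta_0^2}\Big)+\frac1{8\Delta_0}
-\frac{u^2t}{24\Delta_0^2}-\frac{u^2t^2}{24\Delta_0^3}\right].
\end{equation}
Integration by parts in $z$ gives $n(t+4)J_{n+1}=2+(4n-2)J_n$, and hence
\begin{equation}
w\equiv4A_1+\frac{J_1}{6}-\frac Rt
=-J_1+\frac{J_2}{2}+\frac{J_3}{6}+\frac{1-2J_1+J_2}{6t}.
\end{equation}
We also have $\langle G\rangle=\frac34tq^2$ and
$\langle f(k_1^2)f(k_2^2)\rangle=f^2[1+q^2(\theta+\theta^2)\ln f/(4t)]$.
Equation (\ref{Sdef}) thus becomes
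\begin{equation}
-6C_FTa^2\int_0^\infty\frac{dt}{t}\,d^2
\left[Rw+\frac{R^2}{t}\,(\theta+\theta^2)\ln d\right].
\label{S}
\end{equation}
The four-loop singlet graphs with three quark loops are exactly those obtained
by inserting
\begin{equation}
d=1+aT\left[\frac{n_l}{3}\Big(\ln t-\frac53\Big)+p(t)\right],\qquad
p=2\int_0^1\!dz\,u\ln\Delta_0 .
\label{d}
\end{equation}

The integrals are conveniently done with $t=4\tau^2/(1-\tau^2)$ and
$\lambda={\rm artanh}\,\tau$. In these variables
\begin{equation}
J_1=\frac{(1-\tau^2)\lambda}{\tau},\qquad
p=-\frac89+\frac1{3\tau^2}+\frac{3\tau^2-1}{3\tau^3}\,\lambda,\qquad
\theta p=\frac13-\frac{2R}{t}.
\end{equation}
Differentiation verifies the identity
\begin{gather}
Rw\,\frac{dt}{t}=-\frac7{12}\,\lambda^2\,\frac{d\tau}{\tau}+dF,\label{F}\\
F=\frac{1-\tau^2}{96}\left[\Big(37-\frac3{\tau^4}-\frac{59}{\tau^2}-3\tau^2\Big)\lambda^2
+\Big(\frac6{\tau^3}+\frac{64}{\tau}-2\tau\Big)\lambda+5-\frac3{\tau^2}\right],\nonumber
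\end{gather}
where $F=5/48$ at $\tau=0$ and $F=0$ at $\tau=1$. Let $I_{k,n}$ be the finite
part of $\int_0^1\lambda^k\tau^{-n}d\tau$, obtained by dropping powers and
logarithms of the lower cutoff. Integrating the derivative of
$\lambda^k\tau^{1-n}(1-\tau^2)$ gives
\begin{equation}
(n-1)I_{k,n}=(n-3)I_{k,n-2}+k\,I_{k-1,n-1}+b_{k,n},
\label{rec}
\end{equation}
where $b_{k,n}$ is the coefficient of $\tau^{n-1}$ in $(1-\tau^2)\lambda^k$. The
starting values are the elementary $I_{0,n}$ together with $I_{1,0}=\ln2$,
$I_{2,1}=\frac78\zeta_3$ and $I_{3,0}=\frac98\zeta_3$. One further integral is
needed. With $y=(1-\tau)/(1+\tau)$ it reduces to tabulated ones:
\begin{align}
Y&\equiv\int_0^1\frac{d\tau}{\tau}\,\lambda^2\ln t
=\int_0^1\!dy\,\frac{\ln^2y}{1-y^2}\Big[\ln(1-y)-\tfrac12\ln y\Big]\nonumber\\
&=\frac{49\pi^4}{1440}-2\,{\rm Li}_4(\tfrac12)-\frac{\ln^42}{12}
+\frac{\pi^2\ln^22}{12}=2.655577 .
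\end{align}

Let $K_0$, $K_1$ and $K_p$ be the integrals of $Rw\,dt/t$ with the weights $1$,
$\ln t$ and $p$. By Eq.~(\ref{F}), $K_1$ is $-\frac7{12}Y-\frac5{24}\ln2$ minus
the finite part of $\int F\,dt/t$. In the same way
$K_p=-\frac1{288}\int_0^1d\tau\sum_kc_k\lambda^k$, with
\begin{align}
c_3&=-9\tau^{-8}-159\tau^{-6}+400\tau^{-4}-240\tau^{-2}+129-9\tau^2,\nonumber\\
c_2&=27\tau^{-7}+318\tau^{-5}-722\tau^{-3}+\tfrac{746}{3}\tau^{-1}-21\tau,\nonumber\\
c_1&=-27\tau^{-6}-129\tau^{-4}+287\tau^{-2}+5,\nonumber\\
c_0&=9\tau^{-5}-30\tau^{-3}+25\tau^{-1}.
\end{align}
We also define $Q_n=\int_0^\infty(R/t)^ndt$. When Eq.~(\ref{rec}) is applied,
all terms linear in $\ln2$ cancel, and we find
\begin{gather}
K_0=-\frac{49}{96}\zeta_3-\frac5{48},\qquad
K_1=-\frac7{12}Y-\frac{259}{384}\zeta_3+\frac{101}{192},\nonumber\\
K_p=\frac{7718-15719\,\zeta_3}{30240},\qquad
Q_2=\frac7{16}\zeta_3-\frac38,\qquad Q_3=\frac{33\zeta_3-26}{1120}.
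\end{gather}
For $d=1$, Eq.~(\ref{S}) gives $S_2=C_FT(\frac{49}{16}\zeta_3+\frac58)$. This
agrees with the three-loop calculation of Ref.~\cite{CHS}, where it is the
difference between the values of the singlet correlator at $q^2=0$ and at
infinity. The agreement tests both the kernel and its normalization.

At the next order we use
$\int(R/t)^2(\theta+\theta^2)p\,dt=\frac13Q_2-\frac43Q_3$ and obtain
\begin{align}
S_3&=s_g-6C_FT^2\left[\frac{n_l}{3}\Big(2K_1-\frac{10}{3}K_0+Q_2\Big)
+2K_p+\frac{Q_2-4Q_3}{3}\right]\nonumber\\
&=s_g+C_FT^2\left[n_l\Big(\frac73Y-\frac{455}{288}\zeta_3-\frac{295}{144}\Big)
+\frac{3527\,\zeta_3-1574}{630}\right]\nonumber\\
&=s_g+5.15815 .
\label{S3}
\end{align}
The number $s_g$ stands for the four-loop singlet graphs with two top loops and
no other quark loop. It does not depend on $n_l$ or on the process, and it is
the only quantity that we leave undetermined.

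We can now state the results. From Eq.~(\ref{delta}) and Table~\ref{tab1}, the
vertex corrections through five loops are
\begin{align}
\delta_W&=-6x_t\left[1+\tfrac23a-1.03975\,a^2-3.0002\,a^3+26.927\,a^4\right],
\label{dW}\\
\delta_Z&=-6x_t\left[1-\tfrac13a-2.05242\,a^2+12.6620\,a^3+43.447\,a^4\right].
\label{dZ}
\end{align}
The last two terms of each series are new, and no class of graphs is omitted
in them. They complete the $m_t^2$ corrections to the ratios (\ref{R1}) and
(\ref{R2}) through ${\cal O}(\alpha_s^4G_Fm_t^2)$. Since $\delta_W$ and
$\delta_Z$ do not depend on $\mu$, the expressions at any other scale follow
from the running of $m_t$ and $a$.

Adding $\delta_u$, we obtain the four-loop fusion cross section
\begin{equation}
\frac{\sigma_{WW}}{\sigma_{WW}^0}=1-5x_t\left[1+0.38261\,a+1.34371\,a^2
+(0.632+0.6\,s_g)\,a^3\right].
\label{abs}
\end{equation}
In terms of the pole mass, Eq.~(\ref{pole}) gives for the two couplings
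\begin{align}
\delta_u+\delta_W&=-\tfrac52X_t\left[1-2.28405\,\bar a-10.8164\,\bar a^2
-(108.73-0.6\,s_g)\,\bar a^3\right],\nonumber\\
\delta_u+\delta_Z&=-\tfrac52X_t\left[1-4.68405\,\bar a-6.8468\,\bar a^2
-(49.13-0.6\,s_g)\,\bar a^3\right].
\end{align}
The terms through $\bar a^2$ reproduce Eqs.~(8) and (10) of Ref.~\cite{KS}. We
did not use those equations as input, so this is a check of
Eq.~(\ref{master}).

\begin{table}[t]
\centering
\begin{tabular}{c|rrrcr}
loops & \multicolumn{1}{c}{1} & \multicolumn{1}{c}{2} & \multicolumn{1}{c}{3}
 & 4 & \multicolumn{1}{c}{5}\\ \hline
${\cal R}_1$ & $-333.036$ & $-7.668$ & $+0.413$ & $+0.041$ & $-0.013$\\
${\cal R}_2$ & $0$ & $-11.502$ & $-0.402$ & $+0.215$ & $+0.008$\\
$\sigma_{WW}$ & $-138.765$ & $-1.834$ & $-0.222$ & $-0.004-0.0034\,s_g$ &
\end{tabular}
\caption{Relative corrections of order $\alpha_s^nG_Fm_t^2$ in units of
$10^{-4}$, for $m_t(m_t)=163\GeV$ and $\alpha_s(m_t)=0.1085$.}
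\label{tab2}
\end{table}

Table~\ref{tab2} shows the size of each order. The total corrections to
${\cal R}_1$ and ${\cal R}_2$ are $-3.4026\%$ and $-0.1168\%$. In ${\cal R}_2$
the one-loop term cancels, and the four-loop term removes more than half of the
three-loop one. This series had therefore not yet settled at three loops. In
both ratios the five-loop term is about $10^{-6}$.

The absolute cross section is lowered by $1.41\%$, which is the bulk of the
third-family correction found at high energy in Ref.~\cite{HHW}. The unknown
constant adds $-3.4\times10^{-7}s_g$ to the relative correction. The
replacement $n_l\to n_l-33/2$ in Eq.~(\ref{S3}), known as naive
non-Abelianization \cite{BG}, would suggest $s_g\approx-12$. This is only an
estimate, and none of our formulas relies on it.

The terms without a factor $m_t^2$ and the bosonic loops have to be added from
Refs.~\cite{HHW,full,Ma}. They depend on the kinematics. Together with the
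unknown two-loop electroweak corrections, they are expected to dominate the
uncertainty of the full prediction. Our results remove the QCD corrections to
the $m_t^2$ term as a source of error.

Finally, consider the MSSM with squarks and gluino far above the top mass. The
top quark couples to the doublet with vacuum value $\phi_2=v\sin\beta$, and
$m_W^2=g^2(\phi_1^2+Z_W\phi_2^2)/4$. The state $h^0$ contains $\phi_2$ with the
weight $\cos\alpha$. Differentiating $Z_W$ as before gives the vertex correction
\begin{equation}
\Delta g^{h^0}_{WW}=g\,m_W\,\frac{\cos\alpha}{\sin\beta}\,\delta_W ,
\end{equation}
with $\delta_W$ from Eq.~(\ref{dW}). The other $m_t^2$ terms amount to a
redefinition of $\tan\beta$ and to the Higgs propagator corrections. In the
decoupling limit the SM result is recovered. The sfermion loops of
Refs.~\cite{EMS,HHW} are a separate contribution.

In conclusion, we have extended the leading fermion-loop correction to the
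$WWh^0$ and $ZZh^0$ vertices from three to five loops. The $G_Fm_t^2$ correction
to the $WW$ fusion cross section, normalized to the leptonic Higgs width or to
Higgsstrahlung, is now complete through ${\cal O}(\alpha_s^4)$. For the absolute
cross section we have given the ${\cal O}(\alpha_s^3)$ term, including the
singlet graphs with three quark loops in closed form. Completing that term
requires the single number $s_g$. All these corrections are constant factors,
so they can be included directly in calculations with initial-state radiation
and beamstrahlung.

\end{document}
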